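# Large deviations and a phase transition for nonconventional sums of dependent variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the large deviation principle for the sums $\sum_{n\le N}F(X_n,X_{2n},\dots,X_{\ell n})$, for every stationary ψ-mixing process and every bounded measurable $F$. For $\ell\ge2$ this was known only for independent variables. The result answers a question of Carinci, Chazottes, Giardinà and Redig, and settles the case left unproved by Kifer and Varadhan. It also holds along arbitrary real polynomials, and in continuous time. Unlike in the independent case, the free energy can fail to be differentiable, already for the times $n,2n$ and a finite Markov chain.

## 1. The problem and the results

Let $(X_n)$ be a stationary process and let
$$S_N=\sum_{n=1}^N F(X_{q_1(n)},\dots,X_{q_\ell(n)}).$$
The basic case $q_j(n)=jn$ gives Furstenberg's multiple ergodic averages. We ask whether $S_N/N$ satisfies a large deviation principle (LDP).

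### Previous results

Carinci, Chazottes, Giardinà and Redig [CCGR, §2, Question 3] posed this question for $q_j(n)=jn$ and one-dimensional Gibbs measures. They proposed the Legendre transform of the free energy as the rate function, noting that even the existence of the free energy is not obvious. They solved the case of $\sum X_nX_{2n}$ for i.i.d. signs.

The most general results are due to Kifer and Varadhan [KV]. They take $q_j(n)=jn$ for $j\le k$. For $j>k$ they take increasing $q_j$ with
$$q_j(n)-q_j(n-1)\to\infty,\qquad \liminf_{n}\big(q_j(\delta n)-q_{j-1}(n)\big)>0\quad\text{for all }\delta>0. \tag{1}$$

- For $k=1$ they prove the LDP for Markov processes with a strong Doeblin condition, in discrete and continuous time, and for some hyperbolic dynamical systems.
- For $k\ge2$ they prove it for i.i.d. variables only. They defer the Markov case to another paper, which to my knowledge has not appeared.

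The later LDPs in [BHL, BHZ] concern product measures. Hafouta [H] records that the LDP along $n,2n,\dots,\ell n$ is available only in the i.i.d. case. For dependent processes he proves moderate deviations and concentration inequalities.

### New results

All processes take values in a Polish space $M$. For one-sided processes, all times are assumed nonnegative. A stationary process is **ψ-mixing** if there is a function $\psi(r)\to0$ such that
$$|\mathbb P(A\cap B)-\mathbb P(A)\mathbb P(B)|\le\psi(r)\,\mathbb P(A)\mathbb P(B)$$
whenever $A\in\sigma(X_s:s\le t)$ and $B\in\sigma(X_s:s\ge t+r)$.

Integer sequences $q_1,\dots,q_\ell$ are **admissible** if the following hold for some $1\le k\le\ell$.

- **(P)** For $j\le k$, $q_j(n)=\lfloor p_j(n)\rfloor$ with $p_j$ a nonconstant real polynomial.
- **(S)** For every $\delta>0$, the minimum of $|q_j(n)-q_i(n')|$ over $j>k$, $(i,n')\ne(j,n)$ and $\delta N\le n,n'\le N$ tends to infinity with $N$.

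Condition (S) is void when $k=\ell$. The times of [KV] are admissible, since (1) implies $q_j(\delta N)-q_i(N)\to\infty$ for $j>k$ and $i<j$.

Call a sequence of random vectors $S_N\in\mathbb R^d$ with $\|S_N\|_\infty=O(N)$ **regular** if the free energy
$$Q(\lambda)=\lim_{N\to\infty}\frac1N\log\mathbb E\,e^{\langle\lambda,S_N\rangle}$$
exists for all $\lambda$, and $S_N/N$ satisfies the LDP with the good convex rate function $Q^*(x)=\sup_\lambda(\langle\lambda,x\rangle-Q(\lambda))$. That is, for every Borel set $A$,
$$-\inf_{A^\circ}Q^*\le\liminf_N\tfrac1N\log\mathbb P(S_N/N\in A)\le\limsup_N\tfrac1N\log\mathbb P(S_N/N\in A)\le-\inf_{\bar A}Q^*.$$

**Theorem A.** Let $X$ be stationary and ψ-mixing, let $q_1,\dots,q_\ell$ be admissible, and let $F:M^\ell\to\mathbb R^d$ be bounded and measurable. Then $(S_N)$ is regular. The same holds for
$$S_N=\sum_{n=1}^NF(n/N,X_{q_1(n)},\dots,X_{q_\ell(n)}) \tag{2}$$
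if $[0,1]$ is a finite union of intervals on each of which $F(t,\cdot)$ does not depend on $t$.

Times such as $(n,2n+1,3n)$, $(n^2,n^2+n,4n^2)$ and $(n,\lfloor\sqrt2n\rfloor,\lfloor\pi n\rfloor)$ are outside the scope of [KV] even for i.i.d. variables.

**Corollary B.** Let the times be admissible.

1. Suppose that $q_j(n)\to+\infty$ for all $j$. Then Theorem A holds, from any initial distribution, for Markov chains satisfying the strong Doeblin condition $C^{-1}\nu\le P^{n_0}(x,\cdot)\le C\nu$ of [KV].
2. Let $T$ be a mixing subshift of finite type, with the Gibbs measure of a Hölder potential, and let $X_n=T^n\omega$. Then (2) is regular for every continuous $F$. The same holds for continuous factors of this system, such as mixing Axiom A basic sets with equilibrium states of Hölder potentials.
3. In each of these settings and in that of Theorem A, suppose the state space is compact. Then the empirical measures
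$$\zeta_N=\frac1N\sum_{n\le N}\delta_{(n/N,X_{q_1(n)},\dots,X_{q_\ell(n)})}$$
satisfy the LDP in the weak topology. The rate function is $\zeta\mapsto\sup_V(\zeta(V)-\mathcal Q(V))$, where $V$ ranges over continuous functions and $\mathcal Q(V)=\lim\frac1N\log\mathbb Ee^{N\zeta_N(V)}$.

Part 2 answers the question of [CCGR].

**Theorem C.** Let $(X_t)_{t\ge0}$ be stationary and ψ-mixing, with right-continuous paths. For $j\le k$ let $q_j(t)=\alpha_jt$, with arbitrary real $\alpha_j>0$. For $j>k$ let $q_j$ be increasing, and suppose that for every $\delta>0$,
$$q_j(t+\delta)-q_j(t)\to\infty,\qquad q_j(\delta t)\ge\max_{i<j}q_i(t)\ \text{ for large }t.$$
Then $S_N=\int_0^NF(X_{q_1(t)},\dots,X_{q_\ell(t)})\,dt$ is regular for every bounded measurable $F$.

These times include all those of [KV] in continuous time, where only $k=1$ was treated.

The proofs in [CCGR, KV] deduce the LDP for the sums from differentiability of the free energy. Differentiability is also a hypothesis of the conditional result [KV, Corollary 3.2] for general $k$. It is false for Markov chains.

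**Theorem D.** Let $\beta\ge4$.

1. Let $(\sigma_n)$ be the stationary Markov chain on $\{\pm1\}$ with $P(x,y)=e^{\beta xy}/(2\cosh\beta)$. Then
$$\lambda\mapsto\lim_N\frac1N\log\mathbb E\exp\sum_{n\le N}(\beta\sigma_n\sigma_{2n}+\lambda\sigma_n)$$
is not differentiable at $0$.
2. There is a stationary Markov chain on $\{\pm1\}$, with positive transition probabilities, for which the free energy of
$$S_N=\sum_{n\le N}(\sigma_n-1)(\sigma_{2n}+\sigma_{2n+1})$$
satisfies $Q'(\beta+)-Q'(\beta-)\ge2$. The rate function is therefore affine on an interval of length at least $2$.

The sum in part 2 has the form $\sum f(X_n)g(X_{2n})$ for the four-state chain $X_n=(\sigma_n,\sigma_{n+1})$. This chain satisfies the strong Doeblin condition with $n_0=2$.

### The idea

The multifractal analysis of Fan, Schmeling and Wu [FSW] rests on splitting the integers into the chains $\{i,2i,4i,\dots\}$, $i$ odd, and making these chains independent. They credit the decomposition to [FLM]. It is also used in [KPS, CCGR, KV].

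For a dependent process, different chains interact through neighbouring integers. We therefore thicken the chains, using sets of the form
$$\bigcup_{\gamma}\gamma^{-1}[mL,(m+1)L),$$
where $L$ is large and $\gamma$ runs over a finite subset of the multiplicative group generated by the slopes. Most indices then interact only within their own thick chain. The group may be dense in $(0,\infty)$, as it is for $n,2n,3n$. Lemma 3 shows that the thick chains can still be chosen disjoint.

## 2. Three lemmas

Write $S\approx_\varepsilon S'$ if, for all large $N$, all $x$ and all $r>0$,
$$\mathbb P(|S_N/N-x|<r)\le e^{\varepsilon N}\,\mathbb P(|S'_N/N-x|<r+\varepsilon),$$
and the same holds with $S$ and $S'$ exchanged.

**Lemma 1.**

(a) Let $\nu_\tau$ be finitely many compactly supported laws. If $S_N$ is a sum of independent vectors with these laws, of which $c_\tau N+o(N)$ have law $\nu_\tau$, then $S$ is regular.

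(b) Suppose that $\|S_N\|_\infty=O(N)$, and that for every $\varepsilon>0$ there is a regular $S^\varepsilon$ with $S\approx_\varepsilon S^\varepsilon$. Then $S$ is regular.

*Proof.* (a) The free energy is $\sum_\tau c_\tau\log\int e^{\langle\lambda,x\rangle}d\nu_\tau(x)$, which is finite and smooth. Apply the Gärtner–Ellis theorem [DZ, Theorem 2.3.6].

(b) Let $I_\varepsilon$ be the rate function of $S^\varepsilon$. The function $I^\varepsilon(x)=\inf_{|y-x|\le2\varepsilon}I_\varepsilon(y)$ is convex. Put
$$a_N(x,r)=-\tfrac1N\log\mathbb P(|S_N/N-x|<r).$$
Apply the upper bound for $S^\varepsilon$ to the closed ball of radius $2\varepsilon$, and the lower bound to the open ball of radius $3\varepsilon$. This gives
$$\liminf_Na_N(x,\varepsilon)\ge I^\varepsilon(x)-\varepsilon,\qquad \limsup_Na_N(x,4\varepsilon)\le I^\varepsilon(x)+\varepsilon.$$
Hence
$$\lim_{r\to0}\liminf_Na_N(x,r)=\lim_{r\to0}\limsup_Na_N(x,r)=\lim_{\varepsilon\to0}I^\varepsilon(x)=:I(x),$$
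and $I$ is convex.

The equality of the first two limits gives the weak LDP with rate $I$ [DZ, Theorem 4.1.11]. Since $S_N/N$ stays in a compact set, the full LDP holds and $I$ is good. By Varadhan's lemma, $Q$ exists and equals $I^*$. As $I$ is convex and lower semicontinuous, $I=Q^*$. ∎

The next lemma is the usual block decoupling for ψ-mixing processes; compare [Br].

Let $(t_i)$ be a bounded indexed family of times, and let $R\ge1$. The **$R$-pattern** of the family is the matrix whose $(i,j)$ entry is $t_i-t_j$ if $|t_i-t_j|\le R$, and the symbol $*$ otherwise. Its **runs** are the connected components of the relation $|t_i-t_j|\le R$. The **piece** of $X$ belonging to a run is the path of $X$ on the closed convex hull of its times, shifted to start at time $0$.

The pattern determines the runs, the lengths of their hulls, and the position of each $t_i$ in its hull. By stationarity it also determines the product $\Pi$ of the laws of the pieces.

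**Lemma 2.** Suppose that $\psi(R)<1$, and put $\eta(R)=-\log(1-\psi(R))$. If there are $w$ runs, the joint law of the pieces lies between $e^{-\eta(R)w}\Pi$ and $e^{\eta(R)w}\Pi$.

*Proof.* Distinct hulls are at distance at least $R$. Order them from left to right. The joint law of one piece and all earlier pieces lies between $1-\psi(R)$ and $1+\psi(R)$ times the product of its two marginals. This holds on rectangles by ψ-mixing, and on all measurable sets by the monotone class theorem. Now use induction and $1+\psi\le(1-\psi)^{-1}$. ∎

The third lemma is a Rokhlin-type lemma for dilations. Its proof uses the minimum-label trick known as min-hashing [Bro].

**Lemma 3.** Let $\Theta\subset(0,\infty)$ be finite, let $\Gamma$ be the multiplicative group it generates, and let $0<\varepsilon<1$. There is a step function $g:[\varepsilon,1]\to\Gamma$ such that
$$Z=\{t\in[\varepsilon,1]:\ \theta t\in[\varepsilon,1]\text{ and }\theta g(\theta t)\ne g(t)\text{ for some }\theta\in\Theta\}$$
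is a finite union of intervals of total length at most $\varepsilon$.

*Proof.* The group $\Gamma$ is free abelian of finite rank, so a large box $B\subset\Gamma$ satisfies $\sum_{\theta\in\Theta}|B\triangle\theta B|\le\varepsilon|B|$. Choose $h>0$ smaller than every gap between logarithms of distinct elements of $B\cup\Theta B$.

Let $(U_i)_{i\in\mathbb Z}$ be independent and uniform on $[0,1]$. Almost surely they are all distinct. Give $x>0$ the label $U(x)=U_{\lfloor(\log x)/h\rfloor}$. For $t>0$, let $g(t)$ be the element $\gamma\in B$ minimizing $U(\gamma t)$. On $[\varepsilon,1]$ this function has finitely many steps, so $Z$ is a finite union of intervals.

Fix $t$ and $\theta$. The labels $U(\gamma t)$, $\gamma\in B\cup\theta B$, are i.i.d. The minimizer over $B$ is $g(t)$, and the minimizer over $\theta B$ is $\theta g(\theta t)$. These agree if the minimizer over the union lies in $B\cap\theta B$. Thus
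$$\mathbb P(\theta g(\theta t)\ne g(t))\le|B\triangle\theta B|/|B|.$$
By Fubini's theorem the expected length of $Z$ is at most $\varepsilon$. Fix a realization in which the length is at most $\varepsilon$. ∎

We also need one published result. *Generalized polynomials* are the functions on $\mathbb Z$ built from real polynomials by addition, multiplication and taking integer parts. Bergelson and Leibman [BL] proved that bounded generalized polynomials are well distributed. In particular, $\lim\frac1N\sum_{m\le N}u(m)$ exists for every bounded generalized polynomial $u$.

If $u$ is an integer-valued generalized polynomial, bounded or not, then
$$\mathbf 1_{\{u=0\}}=1+\lfloor\sqrt2\,u\rfloor+\lfloor-\sqrt2\,u\rfloor$$
is a bounded generalized polynomial. Taking products gives the following.

**Density fact.** A set of positive integers defined by finitely many conditions $u(m)=0$ or $u(m)\ne0$, with each $u$ an integer-valued generalized polynomial, has a natural density.

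## 3. Proof of Theorem A

We treat (2), and assume $|F|\le1$. Fix $0<\varepsilon<1$. We construct a sequence $S'$ as in Lemma 1(a) with $S\approx_{6\varepsilon}S'$. The theorem then follows from Lemma 1(b).

Choose an integer $R\ge1$ with $\psi(R)<1$ and $2\ell\eta(R)\le\varepsilon$. Put $V_N=\mathbb Z\cap[\varepsilon N,N]$. All parameters are fixed before $N\to\infty$, and $O(1)$ terms may depend on them.

### Step 1. Interactions follow dilations

For $j\le k$, let $p_j$ have degree $d_j$ and leading coefficient $c_j$. Put
$$\Theta=\{(c_i/c_j)^{1/d_i}:\ i,j\le k,\ d_i=d_j,\ c_i/c_j>0\}.$$
We claim that there is a constant $C$ such that, for large $N$ and distinct $n,n'\in V_N$,
$$|q_i(n)-q_j(n')|\le R\quad\Longrightarrow\quad|n'-\theta n|\le C\ \text{ for some }\theta\in\Theta. \tag{3}$$

By (S) we may assume $i,j\le k$. If $d_i\ne d_j$ or $c_i/c_j<0$, then $|q_i(n)-q_j(n')|\to\infty$ uniformly on $V_N^2$. Otherwise put $e=d_i=d_j$ and $\theta=(c_i/c_j)^{1/e}$. The hypothesis of (3) gives $|n'^e-(\theta n)^e|=O(N^{e-1})$. On the other hand,
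$$|n'^e-(\theta n)^e|\ge|n'-\theta n|\,(\varepsilon N)^{e-1}.$$
This proves (3).

### Step 2. The thick chains

Take $g$ and $Z$ from Lemma 3, and let $G$ be the finite set of values of $g$. Choose a finite set $D\subset[\varepsilon,1]$, containing $\varepsilon$ and $1$, such that $g(t)$ and $F(t,\cdot)$ are constant on each component of $[\varepsilon,1]\setminus D$. Put $C'=C\max G$, and fix
$$L\ge\varepsilon^{-1}\sum_{\gamma\in G}(2C'+\gamma).$$
For $n\in V_N$ let $y(n)=g(n/N)\,n$. Partition $V_N$ into the **cells**
$$\Lambda_m=\{n\in V_N:\ mL\le y(n)<(m+1)L\}.$$
Each cell has at most $\sum_{\gamma\in G}(L/\gamma+1)$ elements.

Call $n\in V_N$ **exposed** if $|q_i(n)-q_j(n')|\le R$ for some $i,j$ and some $n'\in V_N$ in a different cell. We claim that
$$\#\{\text{exposed }n\}\le2\varepsilon N+O(1). \tag{4}$$

First set aside all $n$ with $n/N\in Z$. There are at most $\varepsilon N+O(1)$ of them. Also set aside the $O(1)$ values of $n$ for which some $\theta n$, $\theta\in\Theta$, is within $C$ of $ND$.

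Let $n$ be a remaining exposed index, with $n'$ and $\theta$ as in (3). Then $\theta n/N$ and $n'/N$ lie in the same component of $[\varepsilon,1]\setminus D$. Since $n/N\notin Z$,
$$\theta g(n'/N)=\theta g(\theta n/N)=g(n/N).$$
Therefore $|y(n')-y(n)|=g(n'/N)\,|n'-\theta n|\le C'$.

As $n$ and $n'$ lie in different cells, $\gamma n$ is within $C'$ of $L\mathbb Z$ for some $\gamma\in G$. The number of such $n\le N$ is at most
$$\sum_{\gamma\in G}\Big(\frac{\gamma N}{L}+O(1)\Big)\Big(\frac{2C'}{\gamma}+1\Big)\le\varepsilon N+O(1).$$
This proves (4).

### Step 3. Types of cells have frequencies

Let $J$ range over the bounded components of the complement in $\mathbb R$ of the finite set $GD=\{\gamma t:\gamma\in G,\ t\in D\}$. Call $\Lambda_m$ a **$J$-cell** if $[mL,(m+1)L]\subset NJ$. Since $y(n)/N$ lies in the convex hull of $GD$, all but $O(1)$ elements of $V_N$ belong to such cells.

For $\gamma\in G$, the interval $J/\gamma$ avoids $D$. So it is either disjoint from $[\varepsilon,1]$ or contained in one component of $[\varepsilon,1]\setminus D$. Let $G_J$ be the set of $\gamma$ such that $J/\gamma\subset[\varepsilon,1]$ and $g=\gamma$ on $J/\gamma$. For $\gamma\in G_J$, write $F_{J,\gamma}=F(t,\cdot)$, where $t\in J/\gamma$.

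A $J$-cell $\Lambda_m$ consists exactly of the distinct integers
$$n_{\gamma,s}(m)=\lceil mL/\gamma\rceil+s,\qquad\gamma\in G_J,\quad0\le s<b_\gamma(m),$$
where $b_\gamma(m)=\lceil(m+1)L/\gamma\rceil-\lceil mL/\gamma\rceil$. These formulas do not involve $N$.

The **type** of the cell consists of:

- the interval $J$;
- the numbers $b_\gamma(m)$, $\gamma\in G_J$;
- the $R$-pattern of the times $q_j(n_{\gamma,s}(m))$, indexed by $(j,\gamma,s)$.

There are finitely many types.

By (S), for large $N$ every off-diagonal entry of the pattern involving some $j>k$ equals $*$. The other entries are determined by the differences
$$q_i(n_{\gamma,s}(m))-q_j(n_{\gamma',s'}(m)),\qquad i,j\le k.$$
These differences and the numbers $b_\gamma(m)$ are integer-valued generalized polynomials in $m$. Prescribing the entry $*$ means excluding the finitely many values $-R,\dots,R$.

So a $J$-cell $\Lambda_m$ has a given type exactly when $m$ lies in a fixed set to which the density fact applies. The indices of the $J$-cells fill the interval $NJ/L$, up to $O(1)$ values. Hence there are constants $c_\tau$ such that
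$$\#\{\text{cells of type }\tau\}=c_\tau N+o(N). \tag{5}$$

### Step 4. Making the cells independent

For each type $\tau$ that occurs, fix a family of times $(t^\tau_{j,\gamma,s})$ with the pattern of $\tau$. Take independent copies $X^{(m)}$ of the process. For each $J$-cell $\Lambda_m$, of type $\tau$, put
$$Y_m=\sum_{\gamma\in G_J}\ \sum_{0\le s<b_\gamma(m)}F_{J,\gamma}\Big(X^{(m)}_{t^\tau_{1,\gamma,s}},\dots,X^{(m)}_{t^\tau_{\ell,\gamma,s}}\Big).$$
Let $S'_N$ be the sum of all the $Y_m$. These vectors are independent and bounded, and the law $\nu_\tau$ of $Y_m$ depends only on its type. By (5) and Lemma 1(a), $S'$ is regular.

Each term of $Y_m$ corresponds to one index $n_{\gamma,s}(m)\in\Lambda_m$. Let $W$ be the set of unexposed indices lying in $J$-cells, for all $J$. Let $\hat S_N$ and $\hat S'_N$ be the sums of the terms of $S_N$ and $S'_N$ corresponding to $W$. By (4),
$$|S_N-\hat S_N|\le3\varepsilon N+O(1),\qquad|S'_N-\hat S'_N|\le2\varepsilon N+O(1). \tag{6}$$

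The family $(q_j(n))_{n\in W,\,j\le\ell}$ has at most $\ell N$ runs. Since no element of $W$ is exposed, each run involves only one cell. Within a cell, the retained times $q_j(n)$ and the corresponding times $t^\tau_{j,\gamma,s}$ have the same pattern.

Thus $\hat S_N$ and $\hat S'_N$ are the same function of their respective pieces, and both collections of pieces have the same product law $\Pi$. Apply Lemma 2 to $X$, and separately to each $X^{(m)}$. Both joint laws lie between $e^{-\ell\eta(R)N}\Pi$ and $e^{\ell\eta(R)N}\Pi$. So for every Borel set $A$,
$$e^{-\varepsilon N}\,\mathbb P(\hat S'_N\in A)\le\mathbb P(\hat S_N\in A)\le e^{\varepsilon N}\,\mathbb P(\hat S'_N\in A). \tag{7}$$
Together, (6) and (7) give $S\approx_{6\varepsilon}S'$. ∎

**Remarks.**

1. We do not obtain a closed form for $Q$, but (6) and (7) give a finite approximation with an explicit error:
$$\Big|Q(\lambda)-\sum_\tau c_\tau\log\int e^{\langle\lambda,x\rangle}d\nu_\tau(x)\Big|\le\varepsilon(1+6|\lambda|).$$
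2. For the times of [CCGR, KV], the theorem of [BL] is not needed. There $G\subset\mathbb Q$, and we may choose $L$ with every $L/\gamma$ an integer. The differences in Step 3 are then affine in $m$, so for large $N$ the type depends only on $J$.

## 4. Proof of Corollary B

**1.** The stationary version of the chain is ψ-mixing [KV, §3.1]. Let $\mu$ be its invariant law. From any initial distribution, the law of $X_{n_0}$ lies between $C^{-2}\mu$ and $C^2\mu$. By the Markov property, the law of $(X_n)_{n\ge n_0}$ is within the same factors of the stationary law. Only boundedly many terms of $S_N$ use times before $n_0$. Now apply Lemma 1(b).

**2.** The coordinate process $(\omega_n)$ of the Gibbs measure is ψ-mixing [Bo, proof of Proposition 1.14]. So is the process of its blocks of any fixed length. A continuous $F$ is uniformly within $\varepsilon$ of a function that is a step function in $t$ and depends on finitely many coordinates of each other argument. Theorem A applies to this function, and the two sums differ by at most $\varepsilon N$. Apply Lemma 1(b). For a factor, lift $F$ to the subshift.

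**3.** Choose a dense sequence $(V_i)$ of continuous functions. By uniform approximation as in part 2, the vector $N(\zeta_N(V_1),\dots,\zeta_N(V_d))$ is regular for every $d$. The map $\zeta\mapsto(\zeta(V_i))_i$ is a homeomorphism from the space of probability measures onto a compact subset of $\mathbb R^{\mathbb N}$.

The Dawson–Gärtner theorem [DZ, Theorem 4.6.1] now gives the LDP. Its rate function is the supremum of the finite-dimensional ones, that is, the supremum of $\zeta(V)-\mathcal Q(V)$ over the span of the $V_i$. Since $\mathcal Q$ is 1-Lipschitz in the uniform norm, this equals the supremum over all continuous $V$. ∎

## 5. Proof of Theorem C

Assume $|F|\le1$. Since $|S_N-S_{\lfloor N\rfloor}|\le1$, it does not matter whether $N$ is real or an integer.

### Reduction to $\ell=k$

Let $\mu$ be the law of $X_0$. Let $F_j$ be $F$ with its last $\ell-j$ variables integrated against $\mu$. Fix $j>k$, and let $\Delta$ be one coordinate of $F_j-F_{j-1}$. Then $|\Delta|\le2$, and $\Delta$ has $\mu$-mean zero in its $j$th variable. Write $\Delta_t=\Delta(X_{q_1(t)},\dots,X_{q_j(t)})$.

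Fix $0<\delta<1$ and $h>0$. Put $t_i=\delta N+ih$ and $\mathcal F_i=\sigma(X_s:s\le q_j(t_{i+1}))$. For $i\ge0$ with $t_{i+1}\le N$, let $\xi_i=\int_{t_i}^{t_{i+1}}\Delta_t\,dt$.

For large $N$, the first $j-1$ arguments of $\Delta_t$ are $\mathcal F_{-2}$-measurable for all $t\le N$. In particular, $\xi_i$ is $\mathcal F_i$-measurable. Also $q_j(t_i)-q_j(t_{i-1})\to\infty$ uniformly in $i\ge0$. So ψ-mixing gives $|\mathbb E(\xi_i\mid\mathcal F_{i-2})|\le\delta h$ for large $N$.

The variables $\xi_i-\mathbb E(\xi_i\mid\mathcal F_{i-2})$ are bounded by $4h$, and there are at most $N/h$ of them. They are martingale differences along even $i$, and also along odd $i$. Azuma's inequality, applied to each parity at level $\delta N$, gives for large $N$
$$\mathbb P\Big(\Big|\int_0^N\Delta_t\,dt\Big|>6\delta N\Big)\le4\exp\Big(-\frac{\delta^2N}{32h}\Big).$$

As $h$ is arbitrary, this probability is superexponentially small. So the averages of $F$ and $F_k$ are exponentially equivalent, and an LDP for one gives the same LDP for the other [DZ, Theorem 4.2.13]. By Varadhan's lemma their free energies then agree. We may therefore assume $\ell=k$.

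### The case $\ell=k$

Follow Section 3 with $V_N=[\varepsilon N,N]$, and with Lebesgue measure in place of counting measure. Choose $R\ge1$ with $2\eta(R)(1+\max_j\alpha_j)\le\varepsilon$.

Implication (3) holds with $\Theta=\{\alpha_i/\alpha_j\}$ and $C=R/\min_j\alpha_j$. Step 2 is unchanged, and shows that the exposed set has measure at most $2\varepsilon N+O(1)$.

In Step 3, a $J$-cell consists of the points $(mL+s)/\gamma$, with $\gamma\in G_J$ and $s\in[0,L)$. Its times are $(\alpha_j/\gamma)(mL+s)$, and its contribution to $S_N$ is
$$\sum_{\gamma\in G_J}\frac1\gamma\int_0^LF\Big(\big(X_{(\alpha_j/\gamma)(mL+s)}\big)_{j\le k}\Big)\,ds.$$
If $\alpha_j/\gamma=\alpha_{j'}/\gamma'$, the difference of two such times does not depend on $m$. Otherwise it exceeds $R$ in absolute value for large $m$, uniformly in $s,s'$.

Since $m$ is of order $N$, for large $N$ all $J$-cells with a given $J$ have the same pattern. There are $|J|N/L+O(1)$ of them, so (5) holds.

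All times lie in $[0,N\max_j\alpha_j]$, so there are at most $1+N\max_j\alpha_j$ runs. The retained integrals are measurable functions of the pieces, by right-continuity. Step 4 therefore gives (6) and (7) as before, and Lemma 1 finishes the proof. ∎

## 6. Proof of Theorem D

For $N\ge2$, let $H_N$ be the graph on $\{1,\dots,2N\}$ with edges
$$e_i=\{i,i+1\}\quad(1\le i<2N),\qquad f_n=\{n,2n\}\quad(1\le n\le N).$$
Here $f_1=e_1$ is a single edge. The Ising measure on a graph gives $\sigma$ a weight proportional to $\exp(\beta\sum\sigma_u\sigma_v)$, where the sum is over the edges $\{u,v\}$.

**Lemma 4.** For $\beta\ge4$, the Ising measure on $H_N$ satisfies $\mathbb E\,\sigma_1\sigma_u\ge1/2$ for all $u$.

*Proof.* We use Peierls' argument. Fix $u\ge2$. A *contour* is an inclusion-minimal set $K$ of edges separating $1$ from $u$. Removing $K$ leaves exactly two components, and every edge of $K$ joins them. So $K$ is a cut, and no nonempty proper subset of $K$ is a cut.

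*Contours are connected.* This step follows Timár [T]. Adding edge sets modulo 2, define the cycles
$$P_n=e_n+f_n+e_{2n}+e_{2n+1}+f_{n+1},\qquad1\le n<N.$$
They are linearly independent, since $P_n$ is the first to contain $f_{n+1}$. The cycle space has dimension $N-1$, so they span it.

Call two edges adjacent if they lie in a common $P_n$. Each edge lies in at most two of these cycles, so it has at most $8$ neighbours.

Suppose that $K=K_1\sqcup K_2$, with both parts nonempty and no $P_n$ meeting both. Each $P_n$ meets the cut $K$ in an even number of edges, so it also meets $K_1$ evenly. Then $K_1$ meets every cycle evenly, and is itself a cut. This is a contradiction. Hence $K$ is connected under adjacency.

*Locating a contour.* Let $|K|=r$, and let $a$ and $b$ be the least and greatest endpoints of edges of $K$. The vertices of $P_n$ lie in $[n,4n]$, so connectedness gives $b\le4^ra$. There are two cases.

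- Suppose that $b<u/2$, so that $b<N$. The path through $1,\dots,a$ contains no edge of $K$, and lies on the side of $1$. Likewise the path through $b,\dots,2N$ lies on the side of $u$. For each odd $i\le a$, the chain $i,2i,4i,\dots$ ends in $(N,2N]$, so it contains an edge of $K$. These chains are disjoint, so $a\le2r$. Thus $K$ contains one of the at most $4r$ edges whose smaller endpoint is at most $2r$.

- Suppose that $b\ge u/2$, so that $a\ge2^{-2r-1}u$. Walk from $u$ to $1$, halving even numbers and subtracting one from odd numbers. This path meets $K$. Every two steps at least halve the position, so any edge after the first $4r+2$ has an endpoint below $a$. Thus $K$ contains one of the first $4r+2$ edges of the path.

So $K$ contains one of at most $10r$ edges, which depend only on $u$ and $r$.

*Summing over contours.* In a graph of maximum degree $8$, at most $64^r$ connected sets of size $r$ contain a given vertex, as one sees by walking around a spanning tree. Hence there are at most $10r\,64^r$ contours of size $r$.

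If $\sigma_1\ne\sigma_u$, the spins disagree across every edge of some contour. For a given contour of size $r$, flipping all spins on one side shows that this has probability at most $e^{-2\beta r}$. Therefore
$$\mathbb P(\sigma_1\ne\sigma_u)\le\sum_{r\ge1}10r\,(64e^{-8})^r<\tfrac14.\qquad∎$$

By Griffiths' inequalities [G], two-point correlations of a zero-field Ising ferromagnet are nonnegative and nondecreasing in each coupling. So the bound in Lemma 4 persists when vertices or edges are added. All the limits below exist by Theorem A.

**Proof of part 1.** Let $\Phi(\lambda)$ be the limit in the statement. Tilting the chain by $\exp(\beta\sum_{n\le N}\sigma_n\sigma_{2n})$ gives the Ising measure $\nu_N$ on $H_N$ with the edge $\{1,2\}$ doubled.

Put $W=\sum_{n\le N}\sigma_n$. Then $\nu_N(|W|)\ge\nu_N(\sigma_1W)\ge N/2$. By spin-flip symmetry and Jensen's inequality,
$$\Phi(\lambda)-\Phi(0)=\lim_N\tfrac1N\log\nu_N(\cosh\lambda W)\ge|\lambda|/2.$$
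So $\Phi$ is not differentiable at $0$.

**Proof of part 2.** Let $\rho$ and $v$ be the Perron eigenvalue and positive right eigenvector of the matrix $A(x,y)=e^{\beta xy+\beta y}$. Take the stationary chain with
$$P(x,y)=\frac{A(x,y)\,v(y)}{\rho\,v(x)}.$$
Write $S_N=U-W$, where now
$$U=\sum_{n\le N}\sigma_n(\sigma_{2n}+\sigma_{2n+1}),\qquad W=\sum_{u=2}^{2N+1}\sigma_u.$$
Up to a factor bounded above and below independently of $N$, the probability of $(\sigma_1,\dots,\sigma_{2N+1})$ is
$$\rho^{-2N}\exp\Big(\beta\sum_{i=1}^{2N}\sigma_i\sigma_{i+1}+\beta W\Big).$$
Multiplying by $e^{\beta S_N}$ cancels the term $\beta W$. Hence
$$Q(\beta+t)-Q(\beta)=\lim_N\tfrac1N\log\nu_N(e^{tS_N}),$$
where $\nu_N$ is the probability measure with weights proportional to $\exp(\beta\sum_{i\le2N}\sigma_i\sigma_{i+1}+\beta U)$.

This is a zero-field Ising measure on a graph containing $H_N$. So $\nu_N(|W|)\ge\nu_N(\sigma_1W)\ge N-\frac12$.

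Under the global spin flip, $U$ is even and $W$ is odd. For $t>0$, the Cauchy–Schwarz and Jensen inequalities give
$$\nu_N(e^{tS_N})\,\nu_N(e^{-tS_N})=\nu_N(e^{tU}\cosh tW)\,\nu_N(e^{-tU}\cosh tW)\ge\big(\nu_N(\cosh tW)\big)^2\ge\tfrac14e^{t(2N-1)}.$$
Therefore $Q(\beta+t)+Q(\beta-t)-2Q(\beta)\ge2t$. Dividing by $t$ and letting $t\downarrow0$ gives $Q'(\beta+)-Q'(\beta-)\ge2$.

Finally, $Q^*(x)=\beta x-Q(\beta)$ for all $x\in[Q'(\beta-),Q'(\beta+)]$, and $Q^*$ is the rate function by Theorem A. ∎
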